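\documentstyle[twocolumn,aps]{revtex}

\begin{document}
\draft
\title{Exact tensor form of magnetization damping at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A damping tensor is derived for magnetization motions of any amplitude,
including reversal, and for any number of moments. The bath may be any
passive linear one whose memory decays faster than the undamped trajectories
diverge. Below a finite coupling strength, the retarded dynamics is exactly
a local Gilbert equation, apart from an exponentially decaying transient.
The dissipative part of the tensor is positive semidefinite and is expressed
through a square root of the bath spectrum. The threshold for the memory
decay rate is sharp. Safonov's Hessian tensor is recovered at an energy
minimum, to all orders in the coupling.
\end{abstract}

\section{Introduction}

The standard model of a relaxing magnetic moment is the Landau-Lifshitz (LL)
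equation \cite{landau}, which in Gilbert's form \cite{gilbert} reads
\begin{equation}
\dot{m}=m\times (\nabla E+\alpha \dot{m}).  \label{LLG}
\end{equation}
The unit vector $m$ points along the magnetization, $E$ is the energy divided
by the angular momentum of the particle, and $\alpha $ measures the damping.

Safonov \cite{safonov} treated the small oscillations of $m$ as a normal mode
coupled to a bath. To leading order in the coupling he obtained a tensor,
\begin{equation}
\alpha =(\eta /\omega _{0}^{2})\,{\rm Hess}\,E,  \label{saf}
\end{equation}
with $\omega _{0}$ the resonance frequency and $\eta $ the relaxation rate.
He suggested that a tensor form might hold for large motions too. Its
relation to scalar damping was examined in Refs.~\cite{smith,rantschler}.
Tensors that depend on the magnetic configuration have been derived from
oscillator baths \cite{garcia}, scattering theory \cite{brataas} and
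electronic response theory \cite{reyes,lenzing}. These derivations allow
large angles, but they take the magnetization to be slow compared with the
bath.

Without that assumption, elimination of the bath gives an equation with
memory \cite{garcia,bajpai,anders}. The usual way back to a local equation is
an expansion in time derivatives. It requires $\omega _{0}\tau \ll 1$, where
$\tau $ is the memory time, and its truncations can have spurious and even
growing modes \cite{weissenhofer}. General theorems reduce equations with
weak or short delay to ordinary differential equations \cite{chicone,turaev},
but they supply neither an energy function nor a positive damping tensor.
For conservative retarded forces, a local Hamiltonian structure is known
order by order \cite{blanco}.

Here we prove that the dissipative equation with memory has an exact tensor
form. We make no expansion in the amplitude, in $\omega _{0}\tau $, or in the
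coupling, which only has to lie below a finite bound. The memory must decay
faster than the undamped trajectories diverge, and an example shows that this
threshold cannot be lowered. For one particle moving inside an energy well,
any exponential decay suffices. For a lattice with short memory, the bound on
the coupling is independent of the number of moments.

\section{Large magnetization motion}

We consider $N$ unit vectors, $m=(m_{1},\dots ,m_{N})\in P=(S^{2})^{N}$, with
a smooth energy $E(m)$. Gradients are taken along $P$. On tangent vectors we
put $(J\xi )_{i}=m_{i}\times \xi _{i}$, so that $J^{2}=-1$. Unequal moments
are included by weighting the scalar product. The undamped velocity is
$v_{0}=J\nabla E$, and its flow is $\varphi _{t}^{0}$. The rate of divergence
of trajectories is
\begin{equation}
\lambda =\lim_{t\rightarrow \infty }\frac{1}{t}\ln \max_{m,\pm }\Vert
D\varphi _{\pm t}^{0}(m)\Vert \geq 0.  \label{lambda}
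\end{equation}
Here $D$ is the derivative along $P$, regarded as a matrix that vanishes on
normal vectors.

We first specify the bath and then eliminate its memory.

\subsection{Equation with memory}

The bath is coupled to $n$ arbitrary smooth real functions
$A=(A^{1},\dots ,A^{n})$ on $P$. The equation of motion is
\begin{eqnarray}
\dot{m} &=&v_{0}(m)+\varepsilon X(m)F,\qquad X=J(DA)^{\top },  \nonumber \\
F(t) &=&\int_{0}^{\infty }K(ds)\,\frac{d}{dt}A(m(t-s)).  \label{memory}
\end{eqnarray}
For example, oscillators with the energy
\[
\frac{1}{2}\sum_{b}\left[ p_{b}^{2}+(\omega _{b}q_{b}-\sqrt{\varepsilon }
\,c_{b}\cdot A/\omega _{b})^{2}\right] ,
\]
initially in their lowest state, give Eq.~(\ref{memory}) exactly, with
$K(ds)=\sum_{b}c_{b}c_{b}^{\top }\omega _{b}^{-2}\cos (\omega _{b}s)\,ds$.
A decaying kernel corresponds to a continuum of oscillators.

We allow $K$ to be any real $n\times n$ matrix measure on $[0,\infty )$ with
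two properties. The first is that the memory decays:
\begin{equation}
\int_{0}^{\infty }e^{\mu s}|K|(ds)<\infty \quad \mbox{for some }\mu >\lambda .
\label{decay}
\end{equation}
The second is that the bath is passive. With $\widehat{K}(\omega )=\int
e^{i\omega s}K(ds)$, this means that the loss spectrum
\begin{equation}
S(\omega )=\frac{1}{2}[\widehat{K}(\omega )+\widehat{K}(-\omega )^{\top }]
\label{passive}
\end{equation}
is positive semidefinite for real $\omega $. Ohmic, Debye and Lorentzian
baths are of this type. Equation (\ref{LLG}) with $\alpha =\varepsilon $ is
the case $A=m$, with $K$ a unit mass at $s=0$.

By a {\it motion} we mean a locally Lipschitz path that obeys
Eq.~(\ref{memory}) for almost all $t>0$. Its past is arbitrary, with
$|\dot{m}|\leq V<\infty $ for $t\leq 0$.

We fix $\beta >\lambda $ and a noninteger $r>1$ such that $r\beta <\mu $. The
H\"{o}lder norm of order $q$ is $\Vert \cdot \Vert _{q}$. Constants $C$ do
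not depend on $\varepsilon $, on time, or on the motion.

\subsection{Local equation approach}

This subsection establishes the following. {\it There is
$\varepsilon _{0}>0$ such that, for $0<\varepsilon <\varepsilon _{0}$,
exactly one $C^{r}$ vector field $v$ has all its trajectories obeying
Eq.~(\ref{memory}) on the whole time axis. It satisfies
$\Vert v-v_{0}\Vert _{r}\leq C\varepsilon $. If $\varphi _{t}$ is its flow,
then for each motion there is a point $m_{\ast }$ with}
\begin{equation}
|m(t)-\varphi _{t}(m_{\ast })|\leq C\varepsilon (1+V)e^{-\mu t},\quad t\geq 0.
\label{track}
\end{equation}
The error thus disappears within the memory time, long before the relaxation
time, which is of order $1/\varepsilon $ or more. The method is the
invariant-manifold construction for delay equations \cite{chicone,turaev}. We
give it in full because we need it down to the threshold $\mu >\lambda $.

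{\it Flow estimates.} For small $\delta >0$, the flow $\varphi ^{w}$ of any
tangent field in the ball $\Vert w-v_{0}\Vert _{r}\leq \delta $ satisfies
\begin{equation}
\Vert f\circ \varphi _{t}^{w}\Vert _{q}\leq Ce^{q\beta |t|}\Vert f\Vert
_{q},\quad 0\leq q\leq r.  \label{flow}
\end{equation}
To see this, take $\lambda <\beta _{1}<\beta $ and choose $T$ with
$\Vert D\varphi _{\pm T}^{0}\Vert <L=e^{\beta _{1}T}$. By Gronwall's
inequality, for small $\delta $ the maps $\Phi =\varphi _{\pm T}^{w}$ also
have $\Vert D\Phi \Vert \leq L$, and the $\varphi _{t}^{w}$ with $|t|\leq T$
are uniformly bounded in $C^{r}$. It is then enough to show that, for some
$k$,
\begin{equation}
\Vert f\circ \Phi ^{j}\Vert _{q}\leq C(1+j)^{k}L^{qj}\Vert f\Vert _{q}.
\label{iter}
\end{equation}
For $q\leq 1$ this follows from the Lipschitz bound on $\Phi ^{j}$. Suppose it
holds up to order $q\leq r-1$, and write
\[
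D(f\circ \Phi ^{j})=(Df\circ \Phi ^{j})(D\Phi \circ \Phi ^{j-1})\cdots D\Phi .
\]
The Leibniz rule bounds the $C^{q}$ norm of this product by polynomially many
terms. In each term at most $q+1$ factors carry a positive order, and the
orders sum to at most $q$. By hypothesis these factors contribute $L^{qj}$
times a polynomial in $j$. The remaining factors $D\Phi $ contribute at most
$L^{j}$. This proves (\ref{iter}) at order $q+1$.

For a Lipschitz path $y$, differentiation of $\varphi _{t-u}^{w}(y(u))$ with
respect to $u$ now gives
\begin{eqnarray}
&&|y(t)-\varphi _{t-t^{\prime }}^{w}(y(t^{\prime }))|  \nonumber \\
&&\quad \leq C\left| \int_{t^{\prime }}^{t}e^{\beta |t-u|}\,|\dot{y}
(u)-w(y(u))|\,du\right| .  \label{compare}
\end{eqnarray}

{\it Existence.} All trajectories of $w$ obey Eq.~(\ref{memory}) precisely
when $w={\cal T}w$, where
\begin{equation}
{\cal T}w=v_{0}+\varepsilon X\int K(ds)\,(DA\,w)\circ \varphi _{-s}^{w}.
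\label{fixed}
\end{equation}
On the ball, (\ref{decay}), (\ref{flow}) and (\ref{compare}) yield
\[
\Vert {\cal T}w-v_{0}\Vert _{r}\leq C\varepsilon ,\quad \Vert {\cal T}w-
{\cal T}w^{\prime }\Vert _{0}\leq C\varepsilon \Vert w-w^{\prime }\Vert _{0}.
\]
Since $r$ is not an integer, the ball is closed under uniform convergence.
For small $\varepsilon $ the contraction principle therefore gives a fixed
point $v$.

{\it Attraction and uniqueness.} For a motion put $\Delta =\dot{m}-v(m)$. Let
${\cal D}(t)$ be the essential supremum of $e^{\mu u}|\Delta (u)|$ over
$u\leq t$. It is finite, and ${\cal D}(0)\leq C(1+V)$. We subtract
$v={\cal T}v$ from Eq.~(\ref{memory}) and use (\ref{compare}):
\begin{eqnarray*}
|\Delta (t)| &\leq &C\varepsilon \int |K|(ds)\Big[|\Delta (t-s)| \\
&&+\int_{t-s}^{t}e^{\beta (u-t+s)}|\Delta (u)|\,du\Big].
\end{eqnarray*}
As $\beta <\mu $, it follows that $e^{\mu t}|\Delta (t)|\leq C_{1}\varepsilon
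{\cal D}(t_{1})$ for almost all $t\in (0,t_{1})$. If $C_{1}\varepsilon <1$,
this forces ${\cal D}(t_{1})={\cal D}(0)$. Hence
\[
|\Delta (t)|\leq C\varepsilon (1+V)e^{-\mu t},\quad t>0.
\]
The derivative of $\varphi _{-u}(m(u))$ is then $O(e^{(\beta -\mu )u})$, so
this point has a limit $m_{\ast }$. Letting $t^{\prime }\rightarrow \infty $
in (\ref{compare}) gives (\ref{track}).

If Eq.~(\ref{memory}) holds on the whole axis, the same estimate gives
${\cal D}\leq C_{1}\varepsilon {\cal D}$, and so $\Delta =0$. This proves that
$v$ is unique. It also shows that the zeros of $v_{0}$ are zeros of $v$.
Conversely, (\ref{fixed}) shows that the zeros of $v$ are zeros of $v_{0}$.

{\it Time derivatives.} For a function $x$ on $P$ we write, from now on,
\[
x_{t}=x\circ \varphi _{t},\quad \dot{x}=Dx\,v,\quad {\cal K}x=\int
K(ds)\,x_{-s}.
\]
Thus $v=v_{0}+\varepsilon X{\cal K}\dot{A}$. We shall need that each time
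derivative $A^{(j)}$ is bounded in $C^{r}$, uniformly in $\varepsilon $.

Let ${\cal A}_{j}$ be the algebra generated by the smooth functions and the
components of ${\cal K}A^{(1)},\dots ,{\cal K}A^{(j)}$. Put $Y=DA\,X$. For
$j=1$ we have $A^{(j)}\in C^{r}$ and
\begin{equation}
(1-\varepsilon Y{\cal K})A^{(j)}=R_{j},\quad R_{j}\in {\cal A}_{j-1}.
\label{boot}
\end{equation}
Suppose both facts hold up to $j$. The dot commutes with ${\cal K}$ and maps
${\cal A}_{j-1}$ into ${\cal A}_{j}$. Hence the continuous function
$A^{(j+1)}$ obeys (\ref{boot}) with
\[
R_{j+1}=\dot{R}_{j}+\varepsilon \dot{Y}{\cal K}A^{(j)}\in {\cal A}_{j}\subset
C^{r}.
\]
By (\ref{decay}) and (\ref{flow}), the same Neumann series inverts
$1-\varepsilon Y{\cal K}$ on $C^{0}$ and on $C^{r}$. Therefore
$A^{(j+1)}\in C^{r}$, with a uniform bound.

\section{Constructing the damping tensor}

We can now state the main result. {\it Let the bath be passive and satisfy
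(\ref{decay}). For a suitable $\varepsilon _{0}>0$ and all
$0<\varepsilon <\varepsilon _{0}$, the equation $\dot{m}=v(m)$ is identical
on all of $P$ to
\begin{equation}
\dot{m}=J\left[ \nabla E_{\varepsilon }+(G+\Omega )\dot{m}\right] ,
\label{main}
\end{equation}
with the symmetric, positive semidefinite tensor
\begin{equation}
G=\varepsilon \,{\rm Re}\sum_{l=1}^{n}\nabla B^{l}\otimes \nabla \overline{
B^{l}}.  \label{G}
\end{equation}
The functions $B^{l}$ are given by Eq.~(\ref{B}) below. The tensor $\Omega $
is antisymmetric and its two-form is exact. The norms
$\Vert E_{\varepsilon }-E\Vert _{r}$, $\Vert G\Vert _{r-1}$ and
$\Vert \Omega \Vert _{r-1}$ are at most $C\varepsilon $. The energies
$E_{\varepsilon }$ and $E$ have the same stationary points and are equal at
each of them.}

In particular the energy barriers are unchanged, and
\begin{equation}
\dot{E}_{\varepsilon }=-\dot{m}\cdot G\dot{m}=-\varepsilon |\dot{B}|^{2}\leq 0
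\label{loss}
\end{equation}
at every instant. The bare energy $E$ need not be monotone, because the bath
can return energy. The term $\Omega $ is a finite-frequency counterpart of
geometric magnetism \cite{berry}.

The idea is to pass $A$ through a filter whose squared modulus is $S$. This
use of a spectral square root comes from the theory of passive systems
\cite{willems} and from the universal Lindblad equation \cite{nathan}. The
latter is a weak-coupling approximation built on the unperturbed evolution.
We filter along the damped flow itself, and this makes the result exact.

\subsection{Square root of the loss spectrum}

By (\ref{decay}), $S$ is analytic in the strip $|{\rm Im}\,\omega |<\mu $ and
is bounded and continuous on its closure. We need a bounded analytic
$n\times n$ matrix $g$ in this strip with
\begin{equation}
g(\omega )^{\dagger }g(\omega )=S(\omega )\quad \mbox{for real }\omega .
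\label{root}
\end{equation}
The positive square root is unsuitable, since it may have branch points. We
use a reflection argument of Fej\'{e}r-Riesz type \cite{rosenblum}.

The Wiener-Masani theorem \cite{wiener} gives the following. A measurable
Hermitian matrix function on the circle, bounded above and below by positive
constants, equals $g^{\dagger }g$ almost everywhere, where $g$ and $g^{-1}$
are bounded and analytic in the disk.

Scale $S$ so that $\Vert S\Vert \leq 1$ in the strip, and take
$0<\vartheta <1$. Transfer the theorem conformally to
$0<{\rm Im}\,\omega <\mu $. As boundary data take $S+\vartheta $ on the real
axis and the unit matrix on the upper edge. This gives $g_{\vartheta }$. For
$-\mu <{\rm Im}\,\omega <0$ define
\[
g_{\vartheta }(\omega )=[g_{\vartheta }(\bar{\omega})^{\dagger
}]^{-1}[S(\omega )+\vartheta ].
\]
Both pieces are bounded and analytic, and their boundary values agree almost
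everywhere on the real axis. By Morera's theorem they form one analytic
function. Its norm is $1$ on the upper edge and at most $2$ on the lower edge,
hence at most $2$ in the strip. By Montel's theorem a subsequence converges as
$\vartheta \rightarrow 0$, and the limit satisfies (\ref{root}).

Any such $g$ may be used. Since $g$ need not decay, we introduce
$\Pi (\omega )=1+\omega ^{2}/4\mu ^{2}$, which has no zeros in the closed
strip. We write $\Pi x=x-\ddot{x}/4\mu ^{2}$ for the corresponding operator.
Put $Q=\Pi A$ and
\begin{eqnarray}
h(t) &=&\int_{-\infty }^{\infty }\frac{d\omega }{2\pi }\,\frac{g(\omega )}{
\Pi (\omega )}\,e^{-i\omega t},  \nonumber \\
B &=&\int_{-\infty }^{\infty }h(t)\,Q_{-t}\,dt.  \label{B}
\end{eqnarray}
A shift of the contour gives $|h(t)|\leq Ce^{-\mu |t|}$. By (\ref{flow}), $B$
and its time derivatives are bounded in $C^{r}$. In effect, Eq.~(\ref{B})
multiplies each frequency component of $A(\varphi _{t}m)$ by $g(\omega )$.

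\subsection{Splitting of the bath force}

The bath force is $\varepsilon $ times the one-form
\[
f=\sum_{j,k}\int K_{jk}(ds)\,\dot{A}_{-s}^{k}\,dA^{j}.
\]
We write $f_{1}\simeq f_{2}$ if $f_{1}-f_{2}=dW+\iota _{v}\Sigma $, where
$\iota _{v}$ inserts $v$ as the first argument. Here $W$ must be a sum or
integral of products $\dot{x}\dot{y}$, and $\Sigma $ a sum or integral of
forms $dx\wedge dy$. The product rule gives
\begin{eqnarray}
\dot{x}\,dy-\dot{y}\,dx &=&\iota _{v}(dx\wedge dy),  \label{r1} \\
\ddot{x}\,dy+\dot{x}\,d\dot{y} &=&d(\dot{x}\dot{y})+\iota _{v}(d\dot{x}\wedge
dy).  \label{r2}
\end{eqnarray}
Applying (\ref{r2}) to $x_{u},y_{u}$ and integrating over $u$, we also have
\begin{equation}
\dot{x}_{c}\,dy_{c}-\dot{x}\,dy=\int_{0}^{c}[d(\dot{x}_{u}\dot{y}_{u})+\iota
_{v}(d\dot{x}_{u}\wedge dy_{u})]\,du.  \label{r3}
\end{equation}
So, up to $\simeq $, the expression $\dot{x}\,dy$ is symmetric, admits
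integration by parts in time, and is unchanged by a common time shift. None
of this requires $v$ to be Hamiltonian.

By (\ref{r1}) and (\ref{r3}),
\begin{equation}
\dot{A}_{-s}^{k}\,dA^{j}\simeq \dot{A}^{j}\,dA_{-s}^{k}\simeq \dot{A}
_{s}^{j}\,dA^{k}.  \label{chain1}
\end{equation}
We use this on one half of $f$ and obtain
\begin{equation}
f\simeq f_{{\rm s}}=\sum_{j,k}\int_{-\infty }^{\infty }K_{jk}^{{\rm s}}(ds)\,
\dot{A}_{-s}^{k}\,dA^{j}.  \label{fs}
\end{equation}
The measure $K^{{\rm s}}$ is the mean of $K$ and the time reflection of
$K^{\top }$. Its Fourier transform is $S$.

Next, Eq.~(\ref{B}) gives
\[
\sum_{l}\dot{B}^{l}d\overline{B^{l}}=\sum_{j,k}\int \!\!\int [h(u)^{\dagger
}h(t)]_{jk}\,\dot{Q}_{-t}^{k}\,dQ_{-u}^{j}\,dt\,du.
\]
By (\ref{r3}), followed by two applications of (\ref{r2}),
\begin{equation}
\dot{Q}_{-t}^{k}\,dQ_{-u}^{j}\simeq \dot{Q}_{u-t}^{k}\,dQ^{j}\simeq (\Pi ^{2}
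\dot{A}^{k})_{u-t}\,dA^{j}.  \label{chain2}
\end{equation}
The kernel $\int h(u)^{\dagger }h(u+s)\,du$ has the Fourier transform
$S/\Pi ^{2}$. Applying $\Pi ^{2}$ to it gives $K^{{\rm s}}$, as a
distribution. All time derivatives of $A$ along a trajectory are bounded, so
we may move $\Pi ^{2}$ onto the kernel. The result is
\begin{equation}
\sum_{l}\dot{B}^{l}d\overline{B^{l}}\simeq f_{{\rm s}}\simeq f.  \label{key}
\end{equation}

It remains to check that the remainders can be integrated. For any components
$x,y$ of $A$ or of its time derivatives, (\ref{flow}) bounds
\[
\Vert x_{a}y_{b}\Vert _{r},\quad \Vert x_{a}\,dy_{b}\Vert _{r-1},\quad \Vert
dx_{a}\wedge dy_{b}\Vert _{r-1}
\]
by $Ce^{r\beta (|a|+|b|)}$. Throughout (\ref{chain1}) we have $|a|+|b|=s$.
Its remainders are thus at most $C(1+s)e^{r\beta s}$, which is integrable
against $|K|$. Throughout (\ref{chain2}) we have $|a|+|b|\leq |t|+|u|$. Its
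remainders are at most $C(1+|u|)e^{r\beta (|t|+|u|)}$, which is integrable
against $|h(t)||h(u)|$.

Taking the real part of (\ref{key}), we arrive at the identity
\begin{equation}
f=dW+\iota _{v}\Sigma +{\rm Re}\sum_{l}\dot{B}^{l}d\overline{B^{l}}.
\label{split}
\end{equation}
Here $W$ is bounded in $C^{r}$. Since $dx\wedge dy=d(x\,dy)$, we have
$\Sigma =d\theta $, with $\theta $ and $\Sigma $ bounded in $C^{r-1}$. (For
$r<2$ this derivative is understood weakly.)

Put $E_{\varepsilon }=E+\varepsilon W$ and $\xi ^{\prime }\cdot \Omega \xi
=\varepsilon \Sigma (\xi ,\xi ^{\prime })$. Substitution of (\ref{split}) into
$v=v_{0}+\varepsilon X{\cal K}\dot{A}$ gives Eqs.~(\ref{main}) and (\ref{G}).
Equivalently,
\begin{equation}
(J+\Omega +G)v=-\nabla E_{\varepsilon }.  \label{implicit}
\end{equation}
The matrix on the left is invertible for small $\varepsilon $. The stationary
points of $E_{\varepsilon }$ are therefore the zeros of $v$, which are those
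of $v_{0}$. Every product $\dot{x}\dot{y}$ vanishes there, and so does $W$.
This completes the proof.

If $\mu >2\lambda $, we may take $r>2$ and remove $\Omega $ by Moser's method
\cite{moser}. Let $\sigma (\xi ,\xi ^{\prime })=\xi ^{\prime }\cdot J\xi $ and
$\sigma _{u}=\sigma +u\varepsilon \Sigma $ for $0\leq u\leq 1$. Define $C^{1}$
fields $Z_{u}$ by $\iota _{Z_{u}}\sigma _{u}=-\varepsilon \theta $, and let
$\psi _{u}$ be their flow. By Cartan's formula $\psi _{u}^{\ast }\sigma _{u}$
is independent of $u$. In the variable
$m^{\prime }=\psi _{1}^{-1}(m)=m+O(\varepsilon )$, Eq.~(\ref{main}) thus has
the bare gyromagnetic ratio, the energy $E_{\varepsilon }\circ \psi _{1}$,
and only the symmetric tensor $\psi _{1}^{\ast }G\geq 0$.

\section{Special cases and limits}

\subsection{One particle}

For $N=1$ we have $J+\Omega =\rho J$, with a scalar function
$\rho =1+O(\varepsilon )$. Let $H=-\nabla E_{\varepsilon }$. Using
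$GJG=(\det G)J$, we solve (\ref{implicit}):
\begin{equation}
\dot{m}=-\frac{\rho \,m\times H+m\times [G\,(m\times H)]}{\rho ^{2}+\det G}.
\label{LLform}
\end{equation}
This is the tensor LL equation of Ref.~\cite{safonov}, with a renormalized
gyromagnetic factor. It now holds on the whole sphere.

The rate $\lambda $ is explicit in this case. For a flow on a compact space,
the uniform growth rate (\ref{lambda}) is the supremum of the Lyapunov
exponents of the ergodic invariant measures \cite{schreiber}. On the sphere,
by the Poincar\'{e}-Bendixson theorem, each such measure lies on a fixed point
or a periodic orbit. A periodic orbit of an area-preserving flow has zero
exponents. Hence
\begin{equation}
\lambda =\max \sqrt{-\det {\rm Hess}\,E},  \label{saddle}
\end{equation}
where the maximum is over stationary points with negative determinant
(saddles). If there are none, $\lambda =0$.

Inside an energy well, any $\mu >0$ suffices even if there are saddles
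elsewhere. Let $U$ be a component of $\{E<E_{1}\}$ without saddles, and fix
$E_{0}<E_{1}$. Consider motions with a constant past that start in $U$ with
$E\leq E_{0}$. Equation (\ref{memory}), passivity and Plancherel's theorem give
\[
E(m(t))-E(m(0))=-\varepsilon \int_{0}^{t}F\cdot \frac{dA}{du}\,du\leq 0.
\]
These motions stay in $U\cap \{E\leq E_{0}\}$.

Now choose a smooth $\chi $ that is the identity on a neighborhood of
$(-\infty ,E_{0}]$ and is constant near $E_{1}$. Replace $E$ by $\chi (E)$ in
$U$ and by that constant outside. The motions are unchanged. The new
stationary points have Hessians of rank at most one, so (\ref{saddle}) gives
$\lambda =0$. Equations (\ref{track}) and (\ref{LLform}) therefore apply for
any value of $\omega _{0}\tau $, with $\varepsilon _{0}$ depending on the bath
and on $E_{0}$.

\subsection{Explicit leading term}

Let $\mu >2\lambda $ and $r>2$. Let $B_{0}$ be given by (\ref{B}) with the
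undamped flow. The identity
\[
x\circ \varphi _{t}-x\circ \varphi _{t}^{0}=\int_{0}^{t}[D(x\circ \varphi
_{t-u}^{0})(v-v_{0})]\circ \varphi _{u}\,du
\]
and (\ref{flow}) bound its left side in $C^{1}$ by $C\varepsilon e^{2\beta
|t|}\Vert x\Vert _{2}$. Also, $Q$ differs from its undamped value by
$O(\varepsilon )$ in $C^{1}$, since $\Vert v-v_{0}\Vert _{2}\leq C\varepsilon $.
So replacing $B$ by $B_{0}$ in (\ref{G}) changes $G$ by $O(\varepsilon ^{2})$,
uniformly on $P$. On periodic orbits, if
$A(\varphi _{t}^{0}m)=\sum_{k}a_{k}(m)e^{-ik\omega (m)t}$, then
\begin{equation}
B_{0}(m)=\sum_{k}g(k\omega (m))\,a_{k}(m).  \label{B0}
\end{equation}

As an example take $E=E(m_{z})$, $A=(m_{x},m_{y})$ and a scalar kernel. The
precession frequency is $\omega =E^{\prime }(m_{z})$. For the Debye kernel
$K(ds)=\nu e^{-\nu s}ds$ we may use $g=\nu /(\nu -i\omega )$. As a quadratic
form,
\[
G=\varepsilon \left| d\,\frac{\nu (m_{x}+im_{y})}{\nu -iE^{\prime }(m_{z})}
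\right| ^{2}+O(\varepsilon ^{2}).
\]
For any scalar kernel the loss (\ref{loss}) is
$\varepsilon S(\omega )\omega ^{2}(1-m_{z}^{2})+O(\varepsilon ^{2})$. Two
baths can agree at the resonance frequency and differ at the frequencies
reached at large angles. No tensor fixed by $E$ and the linewidth alone can
describe both.

\subsection{Small oscillations}

The field $v$ is unique, but the splitting (\ref{split}) is not. By
(\ref{r3}), $G$ may be replaced by
\begin{equation}
\zeta G+(1-\zeta )\varphi _{T}^{\ast }G,\quad 0\leq \zeta \leq 1,
\label{gauge}
\end{equation}
with corresponding changes of $W$ and $\Sigma $. This tensor again has the
form (\ref{G}), with $2n$ functions.

Let $N=1$ and consider a nondegenerate minimum of $E$. There
$Dv=-\eta +\omega I$ with $I^{2}=-1$, where $\eta $ and $\omega >0$ are the
exact relaxation rate and frequency. For $T=\pi /2\omega $ we have
$D\varphi _{T}=e^{-\eta T}I$. Choose $\zeta =(1-\zeta )e^{-2\eta T}$. The
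tensor (\ref{gauge}) is then invariant under $I$ at the minimum.

Let $\Gamma $ be an $I$-invariant scalar product on the tangent plane. As
bilinear forms, $G=a\Gamma $ and $J+\Omega =b\Gamma (I\cdot ,\cdot )$ for some
real $a,b$. Because $v$ vanishes at the minimum, (\ref{implicit}) can be
differentiated there:
\[
{\rm Hess}\,E_{\varepsilon }=(b\omega +a\eta )\Gamma +(b\eta -a\omega )\Gamma
(I\cdot ,\cdot ).
\]
The Hessian is symmetric and the last form is antisymmetric. Thus
$a\omega =b\eta $, and
\begin{equation}
G=\frac{\eta }{\omega ^{2}+\eta ^{2}}\,{\rm Hess}\,E_{\varepsilon }.
\label{exactsaf}
\end{equation}
This is Eq.~(\ref{saf}) to all orders in the coupling.

The argument applies to the scalar equation (\ref{LLG}) as well. So the
Hessian form does not exclude scalar damping: the same free motion has both
descriptions, with energies that differ at order $\varepsilon $. The
equivalence for small oscillations and small damping was noted in
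Ref.~\cite{rantschler}.

\subsection{Failure for slow memory}

Take $N=1$ and
\[
E=\frac{\lambda }{2}(m_{x}^{2}-m_{y}^{2}),\quad A=m_{x},\quad K(ds)=\nu
e^{-\nu s}ds.
\]
By (\ref{saddle}) the rate of divergence is $\lambda $. The bath is passive,
and the main result applies whenever $\nu >\lambda $. {\it If $\nu <\lambda $,
there is no sequence $\varepsilon _{j}\rightarrow 0$ with fields
$w_{j}\rightarrow v_{0}$ in $C^{1}$ all of whose trajectories obey
Eq.~(\ref{memory}).}

Suppose there were one. The undamped flow has the separatrix
\[
m_{x}^{0}=-m_{y}^{0}=\frac{1}{\sqrt{2}\cosh \lambda t},\quad m_{z}^{0}=\tanh
\lambda t,
\]
which ends at the saddle $\widehat{z}$. Fix $\nu <\lambda _{1}<\lambda $.
Local stable manifolds persist under $C^{1}$ perturbations. Hence $w_{j}$ has
a zero $z_{j}\rightarrow \widehat{z}$ and a trajectory $m^{j}$ that converges
to $m^{0}$ in $C^{1}$ on bounded time intervals, with
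\[
|m^{j}(t)-z_{j}|+|\dot{m}^{j}(t)|\leq Ce^{-\lambda _{1}t},\quad t\geq 0,
\]
uniformly in $j$.

The constant path $z_{j}$ obeys Eq.~(\ref{memory}), so $v_{0}(z_{j})=0$.
Therefore $\varepsilon _{j}XF^{j}=\dot{m}^{j}-v_{0}(m^{j})=O(e^{-\lambda
_{1}t})$. Since $|X(\widehat{z})|=1$, for each large $j$ we get
\[
0=\lim_{t\rightarrow \infty }e^{\nu t}F^{j}(t)=\nu \int_{-\infty }^{\infty
}e^{\nu u}\dot{m}_{x}^{j}(u)\,du.
\]
By dominated convergence, the right side tends to
$-\nu ^{2}\int e^{\nu u}m_{x}^{0}\,du<0$ as $j\rightarrow \infty $. This is a
contradiction. Physically, a moment arriving at the saddle still feels the
bath it excited on the way.

\subsection{Lattice of moments}

Let the sites $i$ form a finite subset of a cubic lattice. Suppose that
$v_{0,i}$ and the couplings $A_{i}$ depend only on moments within a fixed
distance of $i$, with derivatives of each order bounded uniformly. Let every
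site have its own copy of the same bath. For a matrix of site blocks and
$\kappa >0$, put
\[
|M|_{\kappa }=\max_{i}\sum_{j}e^{\kappa |i-j|}\Vert M_{ij}\Vert .
\]
Then $|Dv_{0}|_{\kappa }\leq \Lambda $ with $\Lambda $ independent of $N$.

{\it If $\mu >\Lambda $, then $\varepsilon _{0}$ is independent of $N$. So is
the constant in (\ref{track}), in the maximum norm over sites. For
$0<\kappa ^{\prime }<\kappa $, uniformly in $N$,}
\begin{equation}
\Vert G_{ij}\Vert +\Vert \Omega _{ij}\Vert \leq C\varepsilon e^{-\kappa
^{\prime }|i-j|}.  \label{local}
\end{equation}

To prove this, choose $1<r<2$ and $\beta >\Lambda +\delta $ with
$r\beta <\mu $. In Sec.~II, measure all vectors by the maximum over sites.
For site-indexed functions $x$, add $\sup_{m}|Dx|_{\kappa }$ to
$\Vert x\Vert _{r}$. Sitewise products, and multiplication by $X$, $DA$ and
$K$, are bounded in this norm independently of $N$.

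The norm $|\cdot |_{\kappa }$ is submultiplicative. Gronwall's inequality
therefore gives $|D\varphi _{t}^{w}|_{\kappa }\leq e^{(\Lambda +\delta )|t|}$,
together with a uniform H\"{o}lder bound on $D\varphi _{t}^{w}$ for
$|t|\leq 1$. Hence (\ref{flow}) holds in the new norm, with $T=1$ and
$L=e^{\Lambda +\delta }$. The other constants of Sec.~II depend only on these
bounds.

We may take $g$ diagonal in the sites. Then $G$ and $\Omega $ are integrals of
sums $\sum_{l}\nabla x_{a}^{l}\otimes \nabla y_{b}^{l}$, in which $x^{l}$ and
$y^{l}$ belong to the same site $l$. The $(i,j)$ block of such a sum is at most
\[
Ce^{r\beta (|a|+|b|)}\sum_{l}e^{-\kappa |i-l|-\kappa |l-j|}.
\]
The last sum is bounded by $Ce^{-\kappa ^{\prime }|i-j|}$, and the time
integrals converge as in Sec.~III. This gives (\ref{local}). It also makes
$J+\Omega +G$ invertible uniformly in $N$.

\section{Discussion}

We have shown that tensor damping is an exact consequence of passivity and
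sufficiently fast memory decay, at weak but finite coupling.
Equation (\ref{main}) covers reversal, nonuniform motion and chaotic
precession. It keeps the whole bath spectrum and adds no modes. The Hessian
formula of Ref.~\cite{safonov} is its value at an energy minimum, for a
particular splitting of the bath force.

Away from equilibrium the tensor depends on the bath as well as on the
energy. Indeed, by Nash's embedding theorem \cite{nash}, every smooth positive
definite tensor field on $P$ equals $\sum_{l}\nabla A^{l}\otimes \nabla A^{l}$
for some smooth functions $A^{l}$. The Gilbert equation with $\varepsilon $
times that tensor is then Eq.~(\ref{memory}) with an Ohmic bath.

The result has definite limits. We have not computed $\varepsilon _{0}$
numerically, and our bound deteriorates as $\mu $ approaches $\lambda $. The
borderline decay rate and power-law memory are not treated. Neither are
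thermal noise and continuous driving, although a pulse that has ended is
covered by the arbitrary past. Finally, the fast oscillations that the bath
produces just after an excitation \cite{hartmann} belong to the transient.
They are bounded by (\ref{track}) but are not described by Eq.~(\ref{main}).

\begin{references}
\bibitem{landau}  L. Landau and E. Lifshitz, Phys. Z. Sowjetunion {\bf 8},
153 (1935).

\bibitem{gilbert}  T. L. Gilbert, IEEE Trans. Magn. {\bf 40}, 3443 (2004).

\bibitem{safonov}  V. L. Safonov, {\it Tensor form of magnetization damping},
J. Appl. Phys. {\bf 91}, 8653 (2002).

\bibitem{smith}  N. Smith, J. Appl. Phys. {\bf 92}, 3877 (2002).

\bibitem{rantschler}  J. O. Rantschler and C. Alexander, {\it A guide to
phenomenological damping formulations} (NIST publication).

\bibitem{garcia}  J. L. Garc\'{\i}a-Palacios, Adv. Chem. Phys. {\bf 112}, 1
(2000); arXiv:0906.5246.

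\bibitem{brataas}  A. Brataas, Y. Tserkovnyak, and G. E. W. Bauer, Phys. Rev.
Lett. {\bf 101}, 037207 (2008).

\bibitem{reyes}  F. Reyes-Osorio and B. K. Nikoli\'{c}, arXiv:2306.13013.

\bibitem{lenzing}  N. Lenzing, D. Kr\"{u}ger, and M. Potthoff, Phys. Rev. B
{\bf 111}, 014402 (2025).

\bibitem{bajpai}  U. Bajpai and B. K. Nikoli\'{c}, Phys. Rev. B {\bf 99},
134409 (2019).

\bibitem{anders}  J. Anders, C. R. J. Sait, and S. A. R. Horsley, New J. Phys.
{\bf 24}, 033020 (2022).

\bibitem{weissenhofer}  M. Wei{\ss}enhofer, R. Mondal, M. S. Mrudul, and
P. M. Oppeneer, arXiv:2609.27487.

\bibitem{chicone}  C. Chicone, J. Differential Equations {\bf 190}, 364
(2003). The method goes back to work of Ryabov and Driver.

\bibitem{turaev}  D. Turaev, C. Warner, and S. Zelik, arXiv:1212.1932.

\bibitem{blanco}  F. M. Blanco, arXiv:2406.00106.

\bibitem{berry}  M. V. Berry and J. M. Robbins, Proc. R. Soc. London A
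{\bf 442}, 659 (1993).

\bibitem{willems}  J. C. Willems, Arch. Rational Mech. Anal. {\bf 45}, 321
and 352 (1972).

\bibitem{nathan}  F. Nathan and M. S. Rudner, Phys. Rev. B {\bf 102}, 115109
(2020).

\bibitem{rosenblum}  M. Rosenblum and J. Rovnyak, Bull. Amer. Math. Soc.
{\bf 77}, 287 (1971).

\bibitem{wiener}  N. Wiener and P. Masani, Acta Math. {\bf 98}, 111 (1957);
{\bf 99}, 93 (1958).

\bibitem{moser}  J. Moser, Trans. Amer. Math. Soc. {\bf 120}, 286 (1965).

\bibitem{schreiber}  S. J. Schreiber, J. Differential Equations {\bf 148},
334 (1998).

\bibitem{nash}  J. Nash, Ann. of Math. {\bf 63}, 20 (1956).

\bibitem{hartmann}  F. Hartmann, F. Tietjen, R. M. Geilhufe, and J. Anders,
arXiv:2602.17384.
\end{references}

\end{document}
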